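\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,esint,bm,enumitem,fullpage}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\,\mathrm{d}}
\renewcommand{\H}{\mathcal{H}}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A short proof of Gamma-convergence\\ for the nonlocal perimeter of adversarial training}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bungert and Stinson showed that the nonlocal perimeter associated with adversarial
training Gamma-converges to an anisotropic weighted perimeter when the two classes
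have bounded $BV$ densities. We give a short proof of their theorem, under the same
hypotheses, from textbook facts on $BV$ functions. The lower bound follows from the
product rule and a weak-$*$ limit. For the upper bound we write down a recovery
sequence for an arbitrary set of finite perimeter by thresholding local averages,
and we compute its energy by dominated convergence. The same sequence yields the
asymptotics of adversarial training without a source condition.
\end{abstract}

\tableofcontents

\section{Introduction}

An accurate classifier can often be fooled by a tiny change of its input
\cite{Szegedy}. Adversarial training, proposed by Madry et al.\ in \cite{Madry},
counters this by charging each data point the worst loss within a distance $\eps>0$,
the adversarial budget. For two classes, a feature space $\Omega\subset\R^d$, and a
data distribution $\mu$ on $\Omega\times\{0,1\}$, one solves
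\begin{equation}\label{eq:AT}
 \inf_{A\subset\Omega\text{ Borel}}\ \mathbb{E}_{(x,y)\sim\mu}
 \Big[\sup_{\tilde x\in B(x,\eps)\cap\Omega}|\chi_A(\tilde x)-y|\Big].
\end{equation}
Bungert, Garc\'ia Trillos, and Murray showed in \cite{BGM} that this amounts to
minimizing the ordinary risk plus $\eps\Per_\eps(A;\bm\rho)$, where $\Per_\eps$ is a
nonlocal perimeter of Minkowski type weighted by the class densities
$\bm\rho=(\rho_0,\rho_1)$.

Gamma-convergence of unweighted energies of this type was studied by Chambolle,
Lisini, and Lussardi in \cite{CLL}. Bungert and Stinson \cite{BS} treated bounded
$BV$ densities and found that the limit is a perimeter whose weight is the smallest
of three sums of traces. Their lower bound combines a one-dimensional case analysis,
Reshetnyak's theorem, slicing, and a covering argument. Their upper bound starts from
the $SBV$ approximation theorem of De Philippis, Fusco, and Pratelli \cite{DFP},
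extracts a piecewise $C^1$ level set with Sard's theorem, modifies it in a family of
cubes, bounds the Minkowski content of the remainder, and diagonalizes. Lunk et al.\
\cite[Appendix~C]{LKGB} recently gave simpler arguments, valid for general norms,
but assumed the densities to be continuous, in which case the three sums coincide.
For $BV$ densities we know of no proof other than the original one.

This paper gives a direct proof of the full theorem, based on two observations.
Firstly, when one passes to the limit in the product rule, the resulting surface
density is a convex combination of the three sums. This proves the lower bound in
all dimensions at once. Secondly, a superlevel set of the local averages of $\chi_A$
at scale $\eps$, with level away from $0$ and $1$, can have boundary only in balls
of that scale where $A$ has perimeter at least of order $\eps^{d-1}$. Its energy can
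therefore be computed by dominated convergence on the reduced boundary of $A$,
however rough $A$ is. Varying the level from point to point selects the best sum.

Several ingredients come from earlier work. The truncated distance functions in
Lemma~\ref{lem:reform} are those of \cite{CLL,BS}, and the principle that the
interface should be moved in, moved out, or left in place is from \cite{BS}. The
limit measure in the lower bound is an analogue of the $\lambda$-pairings of Crasta,
De Cicco, and Malusa \cite{CDM}; see \cite{CDS} for related semicontinuity results.
Approximation by superlevel sets of mollifications is classical, and choosing a side
through the level is due to Chen, Torres, and Ziemer \cite{CTZ} and Comi and Torres
\cite{CT}. Lower density bounds play a similar role in the classical theorem on
Minkowski contents \cite[Theorem~2.104]{AFP}. Our proofs invoke none of these results.

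Section~\ref{sec:setup} contains the statements and the standard facts we need, and
Section~\ref{sec:proof} the proofs of compactness and of the two bounds.
Section~\ref{sec:app}, on which the main theorem does not depend, applies the
construction to \eqref{eq:AT}.

\section{Setup and main results}\label{sec:setup}

\subsection{Notation}

\paragraph{Balls and measures}
We write $B(x,r)$ for open Euclidean balls, $|E|$ for the Lebesgue measure of $E$,
$\H^{d-1}$ for Hausdorff measure, $\llcorner$ for the restriction of a measure, and
$\fint$ for averages. We set $\dist(x,\emptyset):=\infty$.

\paragraph{Functions of bounded variation}
Throughout, $\Omega\subset\R^d$ is a bounded open set with Lipschitz boundary. Let
$U$ be $\Omega$ or $\R^d$. For $\chi_A\in BV(U)$ we denote by
$\Sigma:=\partial^*A\cap U$ the reduced boundary, by $\sigma:=|D\chi_A|$ the
perimeter measure, and by $\nu:=D\chi_A/|D\chi_A|$ the inner normal. Besides general
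measure theory, including Lebesgue's differentiation theorem for Radon measures, we
use the following facts.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F:basic} \emph{Basic properties} \cite[Chapter~3]{AFP}.
A bounded sequence in $BV(\Omega)$ has a subsequence converging in $L^1(\Omega)$ to
an element of $BV(\Omega)$. If $f\in BV(\Omega)$, then its truncations lie in
$BV(\Omega)$, its extension by zero lies in $BV(\R^d)$, and
$D(uf)=u\,Df+f\nabla u\de x$ for Lipschitz $u$.

\item\label{F:blowup} \emph{De Giorgi's theorem} \cite[Theorems~15.5 and~15.9]{Maggi}.
The set $\Sigma$ is countably rectifiable and $\sigma=\H^{d-1}\llcorner\Sigma$. For
$y\in\Sigma$ and $\eps\to0$, we have
$\chi_A(y+\eps\,\cdot)\to\chi_{\{z\cdot\nu(y)>0\}}$ in $L^1_{\rm loc}(\R^d)$, and the
measures $E\mapsto\eps^{1-d}\sigma(y+\eps E)$ converge locally weakly-$*$ to
$\H^{d-1}\llcorner\nu(y)^\perp$.

\item\label{F:trace} \emph{Traces} \cite[Theorem~3.77]{AFP}.
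Let $f\in BV(U)$. For $\sigma$-a.e.\ $y$ there are numbers $f^{\pm\nu}(y)$ with
\[
 f(y+\eps\,\cdot)\to f^{\nu}(y)\chi_{\{z\cdot\nu(y)>0\}}
 +f^{-\nu}(y)\chi_{\{z\cdot\nu(y)<0\}}\quad\text{in }L^1_{\rm loc}(\R^d).
\]
Moreover, $Df\llcorner\Sigma=(f^\nu-f^{-\nu})\,\nu\,\sigma$.

\item\label{F:poincare} \emph{Poincar\'e inequality for $\chi_A$}
\cite[Theorem~3.44 and Remark~3.45]{AFP}. Every ball $B\subset U$ of radius $r$
satisfies $\min\{|B\cap A|,|B\setminus A|\}\le C_d\,r\,\sigma(B)$.
\end{enumerate}

\subsection{Main results}

Our standing assumptions are those of \cite{BS}:
\begin{equation}\label{eq:hyp}
 \rho_0,\rho_1\in BV(\Omega)\cap L^\infty(\Omega),\qquad \rho_0,\rho_1\ge0,\qquad
 \rho:=\rho_0+\rho_1\ge c>0\quad\text{a.e.\ in }\Omega,
\end{equation}
with a constant $c$. For measurable $A\subset\Omega$ and $\eps>0$ let
\[
 \Per_\eps(A;\bm\rho):=
 \frac1\eps\int_\Omega\Big(\esssup_{B(x,\eps)\cap\Omega}\chi_A-\chi_A(x)\Big)\rho_0(x)\de x
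 +\frac1\eps\int_\Omega\Big(\chi_A(x)-\essinf_{B(x,\eps)\cap\Omega}\chi_A\Big)\rho_1(x)\de x .
\]
If $\chi_A\in BV(\Omega)$, we define on its reduced boundary
\[
 \beta_1:=\rho_0^{\nu}+\rho_1^{\nu},\qquad
 \beta_0:=\rho_0^{-\nu}+\rho_1^{\nu},\qquad
 \beta_{-1}:=\rho_0^{-\nu}+\rho_1^{-\nu},\qquad
 \beta:=\min\{\beta_1,\beta_0,\beta_{-1}\}.
\]
As the proof will show, $\beta_s$ is the cost per unit area of the interface after
a shift by $s\eps\nu$. The limit functional is
\[
 \Per(A;\bm\rho):=
 \begin{cases}
 \displaystyle\int_{\partial^*A\cap\Omega}\beta\de\H^{d-1}&\text{if }\chi_A\in BV(\Omega),\\
 \infty&\text{otherwise.}
 \end{cases}
\]
The two statements below are Theorems~2.1 and~2.3 of \cite{BS}.

\begin{theorem}[Compactness]\label{thm:compact}
Assume \eqref{eq:hyp}. If $\eps_k\to0$ and
$\limsup_k\Per_{\eps_k}(A_k;\bm\rho)<\infty$, then a subsequence of $(\chi_{A_k})$
converges in $L^1(\Omega)$ to some $\chi_A\in BV(\Omega)$.
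\end{theorem}

\begin{theorem}[Gamma-convergence]\label{thm:gamma}
Assume \eqref{eq:hyp}. As $\eps\to0$, the functionals $\Per_\eps(\cdot;\bm\rho)$
Gamma-converge to $\Per(\cdot;\bm\rho)$ with respect to $L^1(\Omega)$ convergence of
characteristic functions.
\end{theorem}

The two inequalities which make up Theorem~\ref{thm:gamma} are
Theorems~\ref{thm:liminf} and~\ref{thm:limsup}.

\subsection{A reformulation of the perimeter}

Let $K_1$ and $K_0$ be the supports of Lebesgue measure restricted to $A$ and to
$\Omega\setminus A$, respectively. An open ball meets $K_1$ exactly when it meets
$A$ in positive measure, and likewise for $K_0$ and $\Omega\setminus A$. Hence
\begin{equation}\label{eq:strips}
 \eps\Per_\eps(A;\bm\rho)=\int_{S^0}\rho_0\de x+\int_{S^1}\rho_1\de x,\qquad
 \begin{aligned}
 S^0&:=\{x\in\Omega\setminus A:\dist(x,K_1)<\eps\},\\
 S^1&:=\{x\in A:\dist(x,K_0)<\eps\}.
 \end{aligned}
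\end{equation}

\begin{lemma}\label{lem:reform}
For every measurable $A\subset\Omega$ and $\eps>0$ there are Lipschitz functions
$0\le v\le u\le1$ on $\Omega$ such that $w:=\rho_0u+\rho_1v$ satisfies
\[
 \|w-\rho\chi_A\|_{L^1(\Omega)}\le\eps\Per_\eps(A;\bm\rho),\qquad
 |Dw-u\,D\rho_0-v\,D\rho_1|(\Omega)\le\Per_\eps(A;\bm\rho).
\]
\end{lemma}

\begin{proof}
Let $u:=\max\{1-\dist(\cdot,K_1)/\eps,0\}$ and $v:=\min\{\dist(\cdot,K_0)/\eps,1\}$.
Since $u=1$ a.e.\ in $A$ and $v=0$ a.e.\ in $\Omega\setminus A$, we have $v\le u$
a.e., and by continuity everywhere in $\Omega$. At almost every point of
$\Omega\setminus S^0$ the function $u$ equals $\chi_A$, so it is extremal there and
$\nabla u=0$. Thus $|u-\chi_A|\le\chi_{S^0}$ and $\eps|\nabla u|\le\chi_{S^0}$ a.e.
The same holds for $v$ and $S^1$. Both estimates now follow from \eqref{eq:strips},
because
$Dw-u\,D\rho_0-v\,D\rho_1=(\rho_0\nabla u+\rho_1\nabla v)\de x$ by the product rule.
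\end{proof}

\section{Gamma-convergence and compactness}\label{sec:proof}

We assume \eqref{eq:hyp} from now on.

\subsection{Compactness}

\begin{proof}[Proof of Theorem~\ref{thm:compact}]
Let $u_k,v_k,w_k$ be given by Lemma~\ref{lem:reform} for $A_k$ and $\eps_k$. Then
$0\le w_k\le\rho$ and
\[
 |Dw_k|(\Omega)\le\Per_{\eps_k}(A_k;\bm\rho)+|D\rho_0|(\Omega)+|D\rho_1|(\Omega).
\]
Along a subsequence, $w_k$ converges in $L^1(\Omega)$ to some $w\in BV(\Omega)$, and
by the lemma so does $\rho\chi_{A_k}$. Since $\rho\ge c$, we get
$\chi_{A_k}\to w/\rho$ in $L^1(\Omega)$. This limit is a characteristic function
$\chi_A$, and $\chi_A=\min\{w/c,1\}\in BV(\Omega)$.
\end{proof}

\subsection{Liminf bound}

\begin{theorem}\label{thm:liminf}
If $\eps_k\to0$ and $\chi_{A_k}\to\chi_A$ in $L^1(\Omega)$, then
$\Per(A;\bm\rho)\le\liminf_k\Per_{\eps_k}(A_k;\bm\rho)$.
\end{theorem}

\begin{proof}
We may assume that the right-hand side is a finite limit $L$. By the previous proof,
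$\chi_A$ and $\rho\chi_A$ lie in $BV(\Omega)$, and $w_k\to\rho\chi_A$ in $L^1(\Omega)$.

Let $\lambda:=|D\rho_0|+|D\rho_1|$. Along a subsequence, the continuous functions
$u_k$ and $v_k$ converge weakly-$*$ in $L^\infty(\lambda)$ to Borel functions $u$ and
$v$. We have $0\le v\le u\le1$ outside a $\lambda$-null Borel set, on which we
redefine $u=v=0$. Since $D\rho_0$ and $D\rho_1$ have densities in $L^1(\lambda)$,
\[
 Dw_k-u_k\,D\rho_0-v_k\,D\rho_1\ \longrightarrow\
 \tau:=D(\rho\chi_A)-u\,D\rho_0-v\,D\rho_1
\]
in the sense of distributions. Lemma~\ref{lem:reform} and lower semicontinuity of the
total variation give $|\tau|(\Omega)\le L$.

By \ref{F:blowup} and \ref{F:trace}, the traces of $\rho\chi_A$ on
$\Sigma=\partial^*A\cap\Omega$ are $\rho_0^\nu+\rho_1^\nu$ and $0$, and so
\begin{align*}
 \tau\llcorner\Sigma
 &=\big[\rho_0^\nu+\rho_1^\nu-u(\rho_0^\nu-\rho_0^{-\nu})
   -v(\rho_1^\nu-\rho_1^{-\nu})\big]\,\nu\,\sigma\\
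 &=\big[(1-u)\beta_1+(u-v)\beta_0+v\beta_{-1}\big]\,\nu\,\sigma .
\end{align*}
The last bracket is a convex combination of $\beta_1,\beta_0,\beta_{-1}$, hence at
least $\beta$. Therefore $L\ge|\tau|(\Sigma)\ge\int_\Sigma\beta\de\sigma$.
\end{proof}

\subsection{Limsup bound}

\begin{theorem}\label{thm:limsup}
For every measurable $A\subset\Omega$ there are measurable $E_\eps\subset\Omega$ such
that $\chi_{E_\eps}\to\chi_A$ in $L^1(\Omega)$ and
$\limsup_{\eps\to0}\Per_\eps(E_\eps;\bm\rho)\le\Per(A;\bm\rho)$.
\end{theorem}

We first show that an energy which is dominated by the perimeter measure at scale
$\eps$ can be read off from its blow-ups.

\begin{lemma}\label{lem:fubini}
Let $\chi_A\in BV(\R^d)$, and let $f_\eps:\R^d\to[0,\infty)$ be Borel functions such that
\begin{enumerate}[label=\textup{(\roman*)}]
\item $f_\eps(x)\le C\eps^{1-d}\sigma(B(x,3\eps))$, with $C$ independent of $x$ and $\eps$;
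\item for $\sigma$-a.e.\ $y$ there is a Borel function $F_y:\R\to[0,\infty)$ such that
$f_\eps(y+\eps\,\cdot)$ converges in $L^1_{\rm loc}(\R^d)$ to $z\mapsto F_y(z\cdot\nu(y))$.
\end{enumerate}
Then
\[
 \lim_{\eps\to0}\frac1\eps\int_{\R^d}f_\eps\de x
 =\int_\Sigma\int_{-3}^3F_y(t)\de t\de\sigma(y).
\]
\end{lemma}

\begin{proof}
Let $p_\eps(x):=\eps^{1-d}\sigma(B(x,3\eps))$ and $q_\eps:=f_\eps/p_\eps$, with
$0/0:=0$. By (i), $f_\eps=q_\eps p_\eps$ and $0\le q_\eps\le C$. Fubini's theorem gives
\begin{equation}\label{eq:fubini}
 \frac1\eps\int_{\R^d}f_\eps\de x
 =\frac1{\eps^d}\int_{\R^d}q_\eps(x)\,\sigma(B(x,3\eps))\de x
 =\int_\Sigma\int_{B(0,3)}q_\eps(y+\eps z)\de z\de\sigma(y).
\end{equation}
Fix $y\in\Sigma$ as in (ii) and write $\nu=\nu(y)$. Let $a(t)$ be the
$\H^{d-1}$-measure of the section $\{z\in B(0,3):z\cdot\nu=t\}$. For $|z|<3$ the
sphere $\partial B(z,3)$ is a null set of $\H^{d-1}\llcorner\nu^\perp$, so
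\ref{F:blowup} yields
\[
 p_\eps(y+\eps z)\to\H^{d-1}\big(B(z,3)\cap\nu^\perp\big)=a(z\cdot\nu)>0 .
\]
Hence the uniformly bounded functions $q_\eps(y+\eps\,\cdot)$ converge in measure on
$B(0,3)$, and the inner integral in \eqref{eq:fubini} tends to
\[
 \int_{B(0,3)}\frac{F_y(z\cdot\nu)}{a(z\cdot\nu)}\de z=\int_{-3}^3F_y(t)\de t .
\]
As $\sigma$ is finite, dominated convergence in $y$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limsup}]
We may assume $\chi_A\in BV(\Omega)$, since otherwise $E_\eps=A$ will do.

\textbf{Step 1: Passing to the whole space.}
Take bounded non-negative Borel representatives of $\rho_0,\rho_1$, and extend them
and $\chi_A$ by zero to functions in $BV(\R^d)$. From now on
$\Sigma\subset\overline\Omega$, $\sigma$, and $\beta$ refer to these extensions.
Let $y\in\Sigma\cap\partial\Omega$ be a point where the traces exist. Since $\Omega$
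has an exterior cone at $y$, the blow-up limits of $\chi_A,\rho_0,\rho_1$ vanish
a.e.\ on a common open cone. By \ref{F:blowup} this cone lies in
$\{z\cdot\nu(y)<0\}$, so $\rho_0^{-\nu}(y)=\rho_1^{-\nu}(y)=0$ and $\beta(y)=0$. Thus
\begin{equation}\label{eq:whole}
 \int_\Sigma\beta\de\sigma=\Per(A;\bm\rho).
\end{equation}

\textbf{Step 2: The recovery sequence.}
Choose a Borel function $s:\Sigma\to\{-1,0,1\}$ with $\beta_{s(y)}(y)=\beta(y)$ for
$\sigma$-a.e.\ $y$. Let $h(t)$ be the volume fraction of $B(te_d,2)$ that lies in
$\{z_d>0\}$. This function is non-decreasing on $\R$ and strictly increasing on
$[-2,2]$, and $\kappa:=h(-1)=1-h(1)>0$. Define
\[
 m_\eps(x):=\fint_{B(x,2\eps)}\chi_A\de x',\qquad
 \theta_\eps(x):=\fint_{B(x,\sqrt\eps)}h\circ s\de\sigma,\qquad
 A_\eps:=\{m_\eps>\theta_\eps\},\qquad E_\eps:=A_\eps\cap\Omega,
\]
where $\theta_\eps(x):=1/2$ if $\sigma(B(x,\sqrt\eps))=0$. Since $m_\eps\to\chi_A$
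a.e.\ and $\kappa\le\theta_\eps\le1-\kappa$, we have $\chi_{E_\eps}\to\chi_A$ a.e.\
and hence in $L^1(\Omega)$. Put
\[
 S_\eps^0:=\{x\in\R^d\setminus A_\eps:B(x,\eps)\cap A_\eps\ne\emptyset\},\qquad
 S_\eps^1:=\{x\in A_\eps:B(x,\eps)\setminus A_\eps\ne\emptyset\}.
\]
These Borel sets contain the strips $S^0$ and $S^1$ of $E_\eps$ from
\eqref{eq:strips}. Consequently,
\begin{equation}\label{eq:upper}
 \Per_\eps(E_\eps;\bm\rho)\le\frac1\eps\int_{\R^d}f_\eps\de x,\qquad
 f_\eps:=\rho_0\chi_{S^0_\eps}+\rho_1\chi_{S^1_\eps}.
\end{equation}
It remains to check the two hypotheses of Lemma~\ref{lem:fubini}.

\textbf{Step 3: Domination.}
Let $B:=B(x,3\eps)$. This ball contains $B(x',2\eps)$ for every $x'\in B(x,\eps)$.
As $m_\eps>\kappa$ on $A_\eps$ and $m_\eps\le1-\kappa$ outside $A_\eps$,
\begin{equation}\label{eq:density}
\begin{aligned}
 B(x,\eps)\cap A_\eps\neq\emptyset\quad&\Longrightarrow\quad
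 |B\cap A|\ge\kappa|B(0,2\eps)|,\\
 B(x,\eps)\setminus A_\eps\neq\emptyset\quad&\Longrightarrow\quad
 |B\setminus A|\ge\kappa|B(0,2\eps)|.
\end{aligned}
\end{equation}
If $f_\eps(x)\ne0$, both lines apply, and \ref{F:poincare} bounds
$\eps^{1-d}\sigma(B)$ from below by a positive dimensional constant. Since the
$f_\eps$ are uniformly bounded, (i) holds.

\textbf{Step 4: Blow-up.}
Let $y\in\Sigma$ be a Lebesgue point of $h\circ s$ with respect to $\sigma$ at which
the traces of $\rho_0,\rho_1$ exist; $\sigma$-a.e.\ point is of this kind. Write
$\nu=\nu(y)$ and $\bar s=s(y)$. By \ref{F:blowup},
$m_\eps(y+\eps z)\to h(z\cdot\nu)$ locally uniformly in $z$. If
$\eps|z|\le\sqrt\eps/2$, then
$B(y,\sqrt\eps/2)\subset B(y+\eps z,\sqrt\eps)\subset B(y,2\sqrt\eps)$, and so
\[
 |\theta_\eps(y+\eps z)-h(\bar s)|
 \le\frac{\sigma(B(y,2\sqrt\eps))}{\sigma(B(y,\sqrt\eps/2))}
 \fint_{B(y,2\sqrt\eps)}|h\circ s-h(\bar s)|\de\sigma\to0,
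\]
because the quotient tends to $4^{d-1}$ by \ref{F:blowup}. Thus
$(m_\eps-\theta_\eps)(y+\eps z)$ converges locally uniformly to the continuous
function $h(z\cdot\nu)-h(\bar s)$, which has the sign of $z\cdot\nu-\bar s$. So for
small $\eps$ the set $(A_\eps-y)/\eps$ contains any given compact subset of
$\{z\cdot\nu>\bar s\}$ and avoids any given compact subset of $\{z\cdot\nu<\bar s\}$.

Fix $z$ and let $t:=z\cdot\nu$. If $|t-\bar s|>1$, apply this to the closed unit ball
around $z$. If $0<|t-\bar s|<1$, apply it to $z$ and to a point of $B(z,1)$ on the
other side of the plane at height $\bar s$. We find that, for small $\eps$, the point
$y+\eps z$ lies in $S^0_\eps$ if $\bar s-1<t<\bar s$, in $S^1_\eps$ if
$\bar s<t<\bar s+1$, and in neither if $|t-\bar s|>1$. Together with \ref{F:trace},
this gives (ii) with
\[
 F_y(t)=\rho_0^{\pm\nu}(y)\chi_{(\bar s-1,\bar s)}(t)
 +\rho_1^{\pm\nu}(y)\chi_{(\bar s,\bar s+1)}(t)\qquad\text{for }\pm t>0 .
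\]
For each $\bar s\in\{-1,0,1\}$ we read off $\int_{-3}^3F_y\de t=\beta_{\bar s}(y)$.
By Lemma~\ref{lem:fubini}, the choice of $s$, and \eqref{eq:whole},
\begin{equation}\label{eq:limit}
 \lim_{\eps\to0}\frac1\eps\int_{\R^d}f_\eps\de x
 =\int_\Sigma\beta\de\sigma=\Per(A;\bm\rho).
\end{equation}
In view of \eqref{eq:upper}, this proves Theorem~\ref{thm:limsup} and completes the
proof of Theorem~\ref{thm:gamma}.
\end{proof}

\section{Application: asymptotics of adversarial training}\label{sec:app}

The risk $R(A):=\int_A\rho_0\de x+\int_{\Omega\setminus A}\rho_1\de x$ has the
minimal value $R^*=\int_\Omega\min\{\rho_0,\rho_1\}\de x$, and its minimizers are
called Bayes classifiers. By \cite{BGM}, solutions of \eqref{eq:AT} minimize
\[
 J_\eps(A):=\frac{R(A)-R^*}{\eps}+\Per_\eps(A;\bm\rho).
\]
In \cite[Section~4.2]{BS} the limit of $J_\eps$ is identified under a source
condition, which asks for recovery sequences with $L^1$ error $o(\eps)$. The sets
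constructed above give the limit without such a condition. Let
$M:=\max\{\rho_0,\rho_1\}$, and note that the pair $\bm M:=(M,M)$ also satisfies
\eqref{eq:hyp}.

\begin{theorem}\label{thm:AT}
The functionals $J_\eps$ Gamma-converge in $L^1(\Omega)$ to $J$, where
$J(A):=\Per(A;\bm M)$ for Bayes classifiers $A$ and $J(A):=\infty$ otherwise. If some
Bayes classifier has finite perimeter, then every sequence of minimizers of
$J_{\eps_k}$ with $\eps_k\to0$ has a subsequence converging to a minimizer of $J$.
\end{theorem}

\begin{proof}
For measurable $E\subset\Omega$, let $S:=S^0\cup S^1$ be the union of its strips from
\eqref{eq:strips}. Adding up the integrands gives
\begin{equation}\label{eq:J}
 \eps J_\eps(E)=\int_SM\de x+\int_{E\setminus S}(\rho_0-\rho_1)_+\de x
 +\int_{\Omega\setminus(E\cup S)}(\rho_1-\rho_0)_+\de x .
\end{equation}
So $J_\eps\ge\Per_\eps(\cdot;\bm M)$, and also $J_\eps\ge(R-R^*)/\eps$. The liminf
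inequality follows from Theorem~\ref{thm:liminf} and the continuity of $R$.

Let $A$ be a Bayes classifier of finite perimeter. Construct $A_\eps$, $E_\eps$, and
$S_\eps:=S_\eps^0\cup S_\eps^1$ as in Step~2, for the pair $\bm M$. For $E=E_\eps$,
the last two integrands in \eqref{eq:J} are at most $M$, and on their domains of
integration they vanish a.e.\ outside $A_\eps\triangle A$. Hence
\[
 J_\eps(E_\eps)\le\frac1\eps\int_{S_\eps}M\de x+\|M\|_{L^\infty}\frac{|T_\eps|}\eps,
 \qquad T_\eps:=(A_\eps\triangle A)\setminus S_\eps .
\]
The first term tends to $J(A)$ by \eqref{eq:limit}. For the second we apply
Lemma~\ref{lem:fubini} to $g_\eps(x):=|T_\eps\cap B(x,\eps)|/|B(x,\eps)|$, whose
integral is $|T_\eps|$. The set $T_\eps$ lies both in $A\cup A_\eps$ and in the union
of their complements. With $B=B(x,3\eps)$, \eqref{eq:density} and \ref{F:poincare}
therefore give
\[
 |T_\eps\cap B(x,\eps)|\le(1+\kappa^{-1})\min\{|B\cap A|,|B\setminus A|\}
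 \le C\eps\,\sigma(B),
\]
which is (i). By \ref{F:blowup} and Step~4, the blow-ups of $A_\eps\triangle A$
converge in $L^1_{\rm loc}$ to the slab between the heights $0$ and $\bar s$. Those of
$S_\eps$ converge to the larger slab between $\bar s-1$ and $\bar s+1$. So (ii) holds
with $F_y=0$, and $|T_\eps|=o(\eps)$. This proves the limsup inequality.

Finally, if a Bayes classifier of finite perimeter exists, then the minimal values of
$J_{\eps_k}$ are bounded. Minimizers are then precompact by
Theorem~\ref{thm:compact}, and their limits minimize $J$ by Gamma-convergence.
\end{proof}

\begin{remark}
For continuous densities, $\rho_0=\rho_1=M$ on the reduced boundary of a Bayes
classifier $A$ in $\Omega$, and so $J(A)=\Per(A;\bm\rho)$, as anticipated in
\cite{BS}. In general the two differ. For $\Omega=(-1,1)$, $\rho_0=\chi_{(0,1)}$,
$\rho_1=\chi_{(-1,0)}$, and $A=(-1,0)$, as in \cite[Example~1]{BS}, we have $J(A)=2$
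and $\Per(A;\bm\rho)=1$.
\end{remark}

\end{document}
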